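# Stationary output of the many-emitter phonon laser at all collective resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stationary output of $N$ optically driven quantum dots in an acoustic cavity, for any $N$ and any $m$-phonon sideband, in the limit of resolved sidebands and a good cavity. Starting from the full master equation, we prove a large-deviation law for the phonon number, valid below the first zero of the sideband coupling. It decides between coexisting lasing and non-lasing branches. For identical dots the gain has a closed form with $N$ resonances, at detunings $m\omega-kg^2/\omega$. For weak pumping and sufficiently slow radiative decay, resonance $k$ holds $mk$ times as many phonons as a saturated single-emitter laser. At fixed pump strength and decay rates, however, the output grows at most as $N^{1/3}$.

---

Phonon lasing has been realized with trapped ions [1,2] and coupled microcavities [3]. Kabuss *et al.* proposed a semiconductor version, in which a blue-detuned laser drives a quantum dot (QD) inside an acoustic cavity [4]. For many QDs, a factorized theory gave an output roughly proportional to the number $N$ of emitters [5]. Droenner *et al.* [6] then solved the master equation numerically for $N\le3$. They found one resonance per emitter and traced this splitting to a phonon-mediated interaction, which they derived to second order. The output doubled at the two-emitter resonance and doubled again on the two-phonon sideband.

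Analytic theories exist for gain media without this interaction. Examples are multiphonon lasing of one double dot [7], trapped-ion phonon lasers [8], and one-atom and few-atom optical lasers [9,10]. Separately, Roberts and Clerk found the exact stationary state of the dissipative infinite-range Ising model under a prescribed drive [11]. We know of no solution for the interacting phonon laser at general $N$.

Here we give such a solution in a controlled limit. At fixed phonon amplitude, identical QDs realize the model of Ref. [11], which yields the gain. The gain alone does not fix the output, because at weak pumping the phonon vacuum is locally stable at every collective or multiphonon resonance. Our main step is therefore to derive the exponential weights of the competing branches from the master equation.

Section I introduces the model, and Sec. II derives the phonon distribution. Section III gives the positions and heights of the resonances. Section IV treats non-identical emitters, and Sec. V bounds the quantum yield.

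## I. Model

We use the model of Ref. [6], with $\hbar=1$ and with emitters that may differ:

$$
H=\omega b^\dagger b+\sum_{i=1}^N\big[-\Delta_ie_i+g_ie_i(b^\dagger+b)+\Omega_i(\sigma_i^++\sigma_i^-)\big],\tag{1}
$$

$$
\dot\rho=-i[H,\rho]+2\kappa\mathcal D[b]\rho+2\Gamma\sum_i\mathcal D[\sigma_i^-]\rho .\tag{2}
$$

Here $e_i=\sigma_i^+\sigma_i^-$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We write $\hat n=b^\dagger b$ and $N_e=\sum_ie_i$. The pump addresses sideband $m\ge1$, so that $\Delta_i=m\omega+\delta_i$. We take $g_i=c_ig$ with $c_i>0$, and $\Omega_i>0$.

By a stationary state we mean one in which all moments of $\hat n$ are finite. Such states exist: Eq. (2) and its Fock-space truncations obey $\frac{d}{dt}\langle\hat n^r\rangle\le-\kappa\langle\hat n^r\rangle+C_r$, so the truncated stationary states have a limit point with finite moments. Uniqueness will not be needed.

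Define

$$
\varepsilon=\frac{g^2}{\omega^2},\qquad U=\frac{g^2}{\omega},\qquad \kappa=\varepsilon\kappa_0,\qquad \lambda=\frac{\Gamma}{2\kappa_0},\qquad \hat x=\varepsilon\hat n .\tag{3}
$$

We let $\varepsilon\to0$ with $N,m,U,\kappa_0,\Gamma,\delta_i,c_i,\Omega_i$ fixed. The sidebands are then resolved and the cavity is slow. The interaction $U$, the pump and the amplitude $x$ are kept to all orders. The value $x=\lambda$ corresponds to $\Gamma/2\kappa$ phonons.

Let $D(t)=\exp[t\sqrt\varepsilon(b^\dagger-b)]$ and $G=\sum_ic_ie_i$. The standard polaron transformation with the unitary $D(G)$ gives exactly

$$
H\to\omega(\hat n-mN_e)+H_0+\sum_i\Omega_i\big[\sigma_i^+D(c_i)+\sigma_i^-D(-c_i)\big],\qquad H_0=-\sum_i\delta_ie_i-UG^2 .\tag{4}
$$

The jump operators become $b-\sqrt\varepsilon G$ and $\sigma_i^-D(-c_i)$.

## II. Stationary phonon distribution

The distribution is governed by a problem for the emitters alone. With the Bessel functions $J_m$ and $I_0$, set

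$$
v_i(x)=\Omega_iJ_m(2c_i\sqrt x),\qquad H_x=H_0+\sum_iv_i(\sigma_i^++\sigma_i^-),\qquad M_i=e^{mp}I_0\big(4c_i\sqrt x\sinh\tfrac p2\big),
$$

$$
\mathcal L_{x,p}\varrho=-i[H_x,\varrho]-\Gamma\{N_e,\varrho\}+2\Gamma\sum_iM_i\,\sigma_i^-\varrho\,\sigma_i^+ .\tag{5}
$$

The variable $p$ counts phonons. The factor $e^{mp}$ accounts for the $m$ phonons of a pump cycle, and $I_0$ for the phonon sidebands of the radiative decay.

Let $\varrho_x$ be the stationary state of $\mathcal L_{x,0}$, and let $\theta(x,p)$ be the largest real part of an eigenvalue of $\mathcal L_{x,p}$. The net gain $F$ and the generating function $h$ are

$$
F(x)=2m\Gamma\,\mathrm{Tr}(N_e\varrho_x)-2\kappa_0x,\qquad h(x,p)=\theta(x,p)+2\kappa_0x(e^{-p}-1).\tag{6}
$$

Let $x_1$ be the smallest positive $x$ at which some $v_i$ vanishes. We show below that for $0<x<x_1$ the function $h(x,p)/p$ has exactly one zero $p_*(x)$, with sign opposite to that of $F(x)$. It defines the potential

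$$
V(x)=\int_0^xp_*(y)\,dy .\tag{7}
$$

**Result 1.** *Take any family of stationary states of Eq. (2), with $\varepsilon\to0$.*

*(a) All moments of $\hat x$ stay bounded, and every limit distribution of $\hat x$ is carried by the zeros of $F$.*

*(b) Suppose that $F<0$ on $[x_1,\infty)$. Then for every closed interval $I\subset[0,x_1)$ of positive length,*

$$
\lim_{\varepsilon\to0}\varepsilon\ln\mathrm{Prob}(\hat x\in I)=-\Big(\min_IV-\min_{[0,x_1)}V\Big),\tag{8}
$$

*and the distribution concentrates on the global minima of $V$. If the global minimum is a single point $x_*>0$, then $\varepsilon\langle b^\dagger b\rangle\to x_*$ and $g^{(2)}(0)\to1$.*

Bessel-function gain is familiar from optomechanics [12], and generators like Eq. (5) from counting statistics [13]. The condition $h=0$ has the form known for classical systems with fast and slow variables [14]. We now prove it for the quantum problem, including the nonresonant terms and the escape from the vacuum.

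### A. Emitter problem

*Positivity.* Consider a map $\varrho\mapsto K\varrho+\varrho K^\dagger+\sum_jL_j\varrho L_j^\dagger$ with an eigenvector $\varrho\ge0$. For $u\in\ker\varrho$, the $uu$ element of the eigenvalue equation gives $L_j^\dagger u\in\ker\varrho$. Applying the equation to $u$ then gives $K^\dagger u\in\ker\varrho$. The support of $\varrho$ is therefore invariant under $K$ and all $L_j$. This has two consequences.

(i) If the span of the $L_j$ contains all $\sigma_i^-$, the support contains the ground state $|0\rangle$. A Lindblad generator of this kind has a unique stationary state. Otherwise the positive and negative parts of the difference of two stationary states would be stationary [15] and have orthogonal supports.

(ii) Suppose in addition that the part of $K$ that raises $N_e$ is $\sum_iu_i\sigma_i^+$, with all $u_i\ne0$. Then $K^N|0\rangle$ has a nonzero fully excited component, and products of the $\sigma_i^-$ generate a basis from it. Hence $\varrho>0$.

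A generator of a positive semigroup and its adjoint have positive semidefinite eigenvectors for the leading eigenvalue [16]. Pairing with the adjoint eigenvector and using (ii) shows that, for $0<x<x_1$, *every* positive semidefinite eigenvector $\varrho$ of $\mathcal L_{x,p}$ has eigenvalue $\theta$. Taking the trace gives

$$
\theta=2\Gamma\sum_i(M_i-1)\langle e_i\rangle_\varrho .\tag{9}
$$

*Convexity.* Each $M_i=\sum_lJ_l(2c_i\sqrt x)^2e^{(m+l)p}$ is a positive sum of exponentials in $p$. By the expansion in quantum jumps, so is $\mathrm{Tr}\,e^{t\mathcal L_{x,p}}\mathbb 1$. Its growth rate $\theta$ is thus convex in $p$, and $h$ is strictly convex.

Equation (9) and uniqueness of $\varrho_x$ give $h(x,0)=0$ and $\partial_ph(x,0)=F(x)$. Hence $h/p$ increases strictly and equals $F(x)$ at $p=0$.

*Bounds on the root.* Suppose $p>0$ and $h(x,p)\le0$, so that $0<\theta\le2\kappa_0x$. The eigenvalue equation reads $\mathcal L_{x,0}\varrho=\theta(\varrho-\varrho')$, where $\varrho'=(2\Gamma/\theta)\sum_i(M_i-1)\sigma_i^-\varrho\sigma_i^+$ is a density matrix. Put $s^2=\langle e_1\rangle_\varrho$. Taking the trace with $e_1$ and with $\sigma_1^-$, and using the Cauchy–Schwarz inequality, we get

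$$
\theta\langle e_1\rangle_{\varrho'}\le(\theta+2\Gamma)s^2+2v_1s,\qquad
v_1(1-2s^2)\le(2\|H_0\|+\Gamma+\theta)s+\theta\langle e_1\rangle_{\varrho'}^{1/2}.
$$

These inequalities force $s\ge av_1$, where $a>0$ depends only on upper bounds for $\|H_0\|$, $\Omega_1$, $\Gamma$ and $\kappa_0x_1$. By Eq. (9), $e^{mp}-1\le x/(2\lambda a^2v_1^2)$.

For $p<0$ we use $\theta\ge-2\Gamma N$. Thus $h>0$ for large $|p|$ of either sign. The zero $p_*$ exists, is continuous in $x$, and obeys

$$
-\ln\Big(1+\frac{2\lambda N}{x}\Big)\le p_*(x)\le\frac1m\ln\Big(1+\frac{x}{2\lambda a^2v_1(x)^2}\Big).\tag{10}
$$

Since $v_1^2\propto x^m$ as $x\to0$, the function $p_*$ is integrable at zero, and $p_*(x)<\ln(1/x)$ for small $x$.

### B. Weighted state approach

To reach exponentially small probabilities we reweight the stationary state. Call a continuous function $p$ on $(0,\infty)$ *admissible* if it vanishes beyond some $X<x_1$, and either $p\equiv0$ or $p(x)=\ln(1/x)$ near zero. Define

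$$
w(n)=\prod_{j=1}^ne^{p(\varepsilon j)},\qquad \rho_w=\frac{w^{1/2}\rho\,w^{1/2}}{\mathrm{Tr}(w\rho)},\qquad w=w(\hat n).
$$

**Lemma.** *The distributions of $\hat x$ in $\rho_w$ are tight as $\varepsilon\to0$. Every limit $P$ is carried by $\{0\}\cup Z_p$, where*

$$
Z_p=\{0<x<x_1:\ p(x)=p_*(x)\}\cup\{x\ge x_1:\ F(x)=0\}.
$$

*If $p=\ln(1/x)$ near zero, then $P(\{0\})=0$.*

We prove this in the polaron frame and return to the original frame in the last step.

*Step 1: weighted displacements.* Write $\tilde A=w^{1/2}Aw^{-1/2}$. Let $S|n\rangle=|n+1\rangle$, $\alpha=\sqrt x\,e^{p/2}$ and $\beta=\sqrt x\,e^{-p/2}$. Then

$$
\sqrt\varepsilon\,\widetilde{b^\dagger}=\alpha(\hat x)S,\qquad \sqrt\varepsilon\,\tilde b=S^\dagger\beta(\hat x).
$$

Both functions are continuous at zero, and $\beta(0)=0$. We continue them as constants to $x<0$ and let $n$ run over all integers, so that $S$ is unitary. The subspace $n\ge0$ is invariant under both operators and carries $\rho_w$, so no expectation value below changes.

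The differences $\alpha-\sqrt{\max(x,0)}$ and $\beta-\sqrt{\max(x,0)}$ are bounded. The generator of $\tilde D(t)$ is thus a bounded perturbation of the generator of a unitary group, and

$$
\|\tilde D(t)\|\le e^{C|t|}\quad\text{uniformly in }\varepsilon.\tag{11}
$$

For a matrix function $a(x,\zeta)=\sum_la_l(x)\zeta^l$ on $|\zeta|=1$, put $\mathrm{Op}(a)=\sum_la_l(\hat x)S^l$. We say that $A$ has *symbol* $a$ if $A\chi(\hat x)$ and $\chi(\hat x)A$ both equal $\mathrm{Op}(\chi a)+o(1)$ in norm, for each continuous $\chi$ of compact support. All coefficients $a_l$ below are continuous and decay faster than exponentially in $l$, locally uniformly in $x$. Since $\|[S,\chi(\hat x)]\|\to0$, symbols respect products and adjoints of uniformly bounded operators.

The symbol of $\tilde D(t)$ is

$$
d_t=\exp[t(\alpha\zeta-\beta/\zeta)]=\sum_lJ_l(2t\sqrt x)\,e^{lp/2}\zeta^l .\tag{12}
$$

Indeed, $\mathrm{Op}(\chi d_t)$ solves the differential equations of $\tilde D(t)\chi$ and $\chi\tilde D(t)$ up to $o(1)$. Duhamel's formula and Eq. (11) then give the claim.

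*Step 2: flux balance.* Choose $f(\hat n)$ with $f(n)-f(n-1)=\chi(\varepsilon n)\sqrt{w(n)w(n-1)}$. Then

$$
B:=w^{-1/2}[\sqrt\varepsilon(b^\dagger-b),f]w^{-1/2}=-\big(\chi(\hat x)\sqrt{\hat x}\,S+\text{h.c.}\big),
$$

$$
B_c:=w^{-1/2}[D(c),f]w^{-1/2}=\int_0^c\tilde D(-t)^\dagger B\,\tilde D(c-t)\,dt .
$$

Stationarity of $\mathrm{Tr}(f\rho)$ is the following exact identity, with averages taken in $\rho_w$:

$$
2\kappa_0\big\langle\hat x\chi e^{-p/2}\big\rangle=\Big\langle\sum_i\Big[i\Omega_i\big(\sigma_i^+B_{c_i}+\sigma_i^-B_{-c_i}\big)+2\Gamma e_iB_{c_i}\tilde D(-c_i)\Big]-\varepsilon\kappa_0GB\Big\rangle .\tag{13}
$$

Take $\chi=0$ below $X$ and $\chi=x^{-1/2}$ above $X+1$. The right side is bounded by Eq. (11), so $\langle\hat x^{1/2}\rangle$ is bounded. This proves tightness.

For $p\equiv0$ take instead $\chi=x^r$. The argument for Eq. (11) also bounds $D(t)$ after conjugation with any power of $1+\hat x$. Hence $\langle\hat x^{r+1}\rangle\le C\langle(1+\hat x)^{r+1/2}\rangle$, and all moments are bounded in both frames.

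*Step 3: averaging.* Apply the unitary $S^{mN_e}$. It turns $\hat n-mN_e$ into $\hat n$, moves $\hat x$ by $O(\varepsilon)$, and replaces $\sigma_i^\pm$ by $\sigma_i^\pm\zeta^{\mp m}$ in all symbols. Along a subsequence, the matrix-valued measures with mass $\langle n|\rho_w|n\rangle$ at $\varepsilon n$ converge to $\varrho(x)P(dx)$, where each $\varrho(x)$ is a density matrix.

Let $L_j$ be the jump operators of the full model, including their rates, and let $K=-iH-\frac12\sum_jL_j^\dagger L_j$. Stationarity gives

$$
\Big\langle\tilde K^\dagger A+A\tilde K+\sum_j\tilde L_j^\dagger A\tilde L_j\Big\rangle=0,\qquad A=Y\chi(\hat x)S^l,\tag{14}
$$

for each emitter operator $Y$ and compactly supported $\chi$. All terms stay bounded except $i\omega l\langle A\rangle$. Since $\omega=U/\varepsilon\to\infty$, we have $\langle A\rangle\to0$ for $l\ne0$. In the limit, every symbol may therefore be replaced by its average over $\zeta$.

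For $l=0$, Eqs. (12) and (14) now give, for $P$-almost every $x$ and with $\varrho=\varrho(x)$,

$$
K_x\varrho+\varrho K_x^\dagger+2\Gamma\sum_iI_0\big(2c_i(\alpha-\beta)\big)\sigma_i^-\varrho\sigma_i^++2\kappa_0(\beta^2-x)\varrho=0,\tag{15}
$$

$$
K_x=-iH_0-\Gamma N_e-i\sum_iv_i\big(e^{mp/2}\sigma_i^++e^{-mp/2}\sigma_i^-\big).
$$

*Step 4: points $x>0$.* Substitute $\varrho=e^{mpN_e/2}\varrho'e^{mpN_e/2}$. Equation (15) becomes $\mathcal L_{x,p}\varrho'=2\kappa_0x(1-e^{-p})\varrho'$. For $x<x_1$, Sec. II A then gives $h(x,p(x))=0$, so $p(x)$ equals $0$ or $p_*(x)$.

Beyond $X$, the set $Z_p$ coincides with the zeros of $F$, so $O=(0,\infty)\setminus Z_p$ is open. At $P$-almost every point of $O$ we have $p=0$, $\varrho(x)=\varrho_x$ and $F(x)\ne0$.

Use Eq. (13) with $\chi$ compactly supported in $O$. Where $p=0$, the symbol of $B_c$ is $-\chi\zeta\partial_\zeta d_c$. The radiative term is proportional to $\zeta+1/\zeta$ and averages to zero. The pump term averages to $m\chi\,i[H_x,N_e]$, whose expectation in $\varrho_x$ is $2m\Gamma\chi\langle N_e\rangle$. Thus $\int\chi F\,dP=0$ for all such $\chi$, and $P(O)=0$.

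*Step 5: the vacuum.* Let $p=\ln(1/x)$ near zero. By continuity of the symbols,

$$
K_0=-iH_0-\Gamma N_e-i\sum_i\frac{\Omega_ic_i^m}{m!}\sigma_i^+,
$$

and the last term of Eq. (15) vanishes at $x=0$. If $P(\{0\})>0$, then $\varrho(0)>0$ by (ii). But $\langle0|K_0=0$, so the ground-state element of the left side of Eq. (15) is strictly positive. This contradiction gives $P(\{0\})=0$.

*Step 6: the original frame.* The weighted states in the two frames are related by $\tilde D(\pm G)$, up to normalization. These operators are uniformly bounded, are inverse to each other, and commute with $\chi(\hat x)$ up to $o(1)$. The norms $\|\chi(\hat x)\rho_w^{1/2}\|_2$ in the two frames therefore bound each other up to a constant factor and $o(1)$. The same holds for $1-\chi$. Tightness and the null sets of the limit carry over, which proves the Lemma.

### C. Selection of the stationary branch

The Lemma with $p\equiv0$, together with $F(0)=0$ and the moment bounds, proves Result 1(a).

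For part (b), choose $X<x_1$ so that $I\subset[0,X]$ and $p_*>0$ on $[X,x_1)$. Fix $y\in(0,X)$ and $\gamma>0$. By Eq. (10), there is an admissible $p$, equal to $\ln(1/x)$ near zero, such that

$$
p>p_*\ \text{on }(0,y),\qquad p<p_*\ \text{on }(y,x_1),\qquad\int_0^X|p-p_*|\,dx\le\gamma .
$$

Then $Z_p=\{y\}$, and the weighted distribution concentrates at $y$.

Let $P_\varepsilon$ be the unweighted distribution, and define $\nu(dx)=e^{V(\min(x,X))/\varepsilon}P_\varepsilon(dx)$, with total mass $\mathcal Z$. The Riemann sum $\varepsilon\ln w(n)$ differs from $V(\min(\varepsilon n,X))$ by at most $\gamma+o(1)$, uniformly in $n$. Every neighborhood of $y$ therefore has $\nu$-mass at least $e^{-(2\gamma+o(1))/\varepsilon}\mathcal Z$, and at most $\mathcal Z$.

Since $y$ and $\gamma$ are arbitrary,

$$
\varepsilon\ln P_\varepsilon(I)=\varepsilon\ln\mathcal Z-\min_IV+o(1),\qquad P_\varepsilon(x>X)\le\mathcal Ze^{-V(X)/\varepsilon}.
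$$

The first relation also holds for $I=[0,X]$, so normalization gives $\varepsilon\ln\mathcal Z\to\min V$. This proves Eq. (8). Concentration follows because $V(X)>\min V$. The moment bounds then give the limits of $\varepsilon\langle b^\dagger b\rangle$ and $g^{(2)}(0)$. ∎

## III. Collective phonon processes

We now take identical emitters: $c_i=1$, $\delta_i=\delta$, $\Omega_i=\Omega$ and $v=\Omega J_m(2\sqrt x)$. The identity $\sum_lJ_l^2=1$ implies $2v^2\le\Omega^2$.

### A. Closed-form gain

**Result 2.** *For all $N$ and $m$,*

$$
F(x)=2\kappa_0\big[m\lambda\bar\ell(x)-x\big],\qquad
\bar\ell=\frac{\sum_{\ell=0}^N\ell q_\ell}{\sum_{\ell=0}^Nq_\ell},\qquad
q_\ell=\binom N\ell\prod_{j=1}^\ell\frac{2v^2}{(\delta+jU)^2+\Gamma^2}.\tag{16}
$$

In the original units, the possible phonon numbers solve $n=(m\Gamma/2\kappa)\,\bar\ell(\varepsilon n)$. The hypothesis of Result 1(b) holds whenever $m\lambda N\le x_1$.

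The state $\varrho_x$ behind Eq. (16) is due to Roberts and Clerk [11]. We verify their ansatz in our notation, keeping the emitter indices for Sec. IV.

For a set $T$ of emitters, let $\Phi_T=\prod_{i\notin T}\sigma_i^-$ and $c_T=\sum_{i\in T}c_i$. Put $H_{\rm e}=H_x-i\Gamma N_e$, and obtain $\bar H_{\rm e}$ from it by replacing each $e_i$ with $1-e_i$. With $\sigma_i^z=2e_i-1$,

$$
H_{\rm e}\Phi_T-\Phi_T\bar H_{\rm e}=-\sum_{i\in T}(\delta_i+Uc_ic_T+i\Gamma)\sigma_i^z\Phi_T+\sum_{i\notin T}v_i\sigma_i^z\Phi_{T\cup\{i\}} .
$$

Hence $\Phi=\sum_Ta_T\Phi_T$ obeys $H_{\rm e}\Phi=\Phi\bar H_{\rm e}$ if

$$
(\delta_i+Uc_ic_T+i\Gamma)\,a_T=v_i\,a_{T\setminus\{i\}}\quad\text{for all }T\text{ and }i\in T.\tag{17}
$$

Because $\Phi$ commutes with each $\sigma_i^-$, we then have

$$
\mathcal L_{x,0}(\Phi\Phi^\dagger)=\Phi\Big[-i(\bar H_{\rm e}-\bar H_{\rm e}^\dagger)+2\Gamma\sum_i(1-e_i)\Big]\Phi^\dagger=0 .
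$$

Cross terms between different $T$ vanish in $\mathrm{Tr}\,\Phi^\dagger\Phi$ and $\mathrm{Tr}\,\Phi^\dagger N_e\Phi$. It follows that $2\langle N_e\rangle$ is the mean of $|T|$ with weights $2^{|T|}|a_T|^2$. For identical emitters, Eq. (17) is solved by $a_T=\prod_{j=1}^{|T|}v/(\delta+jU+i\Gamma)$, which gives Eq. (16). ∎

### B. Collective resonances

The denominators in Eq. (16) are resonant at

$$
\Delta_{m,k}=m\omega-k\,\frac{g^2}{\omega},\qquad k=1,\dots,N.\tag{18}
$$

For $m=1$ these positions are implicit in the effective Hamiltonian of Ref. [6]. We now show that the system lases at each of them and determine the output.

**Result 3.** *Let $\delta=-kU$ and define*

$$
k_+=\min\Big\{N,\ k+\frac{N-k}{k+1}\,\frac{\Omega^2}{U^2}\Big\}.
$$

*Fix $U$, $\Omega$ and $\lambda$ with $m\lambda k_+<x_1$. For every $\gamma\in(0,1)$ and all sufficiently small $\Gamma$, every limit point as $\varepsilon\to0$ obeys*

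$$
m(k-\gamma)\le\frac{2\kappa}{\Gamma}\langle b^\dagger b\rangle\le mk_+,\qquad 1\le g^{(2)}(0)\le\frac{k_+}{k-\gamma}.\tag{19}
$$

Thus the resonance has $g^{(2)}(0)\simeq1$ and height

$$
\langle b^\dagger b\rangle\simeq mk\,\frac{\Gamma}{2\kappa}.\tag{20}
$$

This holds for every $k$ at weak pumping, and for $k=N$ at any fixed $\Omega/U$.

*Upper bound.* For $\ell\ge k$, Eq. (16) gives

$$
(\ell+1-k)\,q_{\ell+1}\le\frac{N-k}{k+1}\frac{\Omega^2}{U^2}\,q_\ell .
$$

Summing over $\ell\ge k$ shows that the mean of $\ell$ conditioned on $\ell\ge k$ is at most $k_+$. Hence $\bar\ell\le k_+$, and $F<0$ for $x>m\lambda k_+$. This gives the upper bound and the hypothesis of Result 1(b).

*Lower bound.* Put $y=m\lambda(k-\gamma)$ and let $\Gamma\to0$ at fixed $\lambda$. The weights $q_\ell$ with $\ell\ge k$ contain a factor $\Gamma^{-2}$, while the others stay bounded. So $\liminf\bar\ell\ge k$, uniformly on compact subsets of $(0,x_1)$. On any interval $[x_0,y]$ with $x_0>0$, we eventually have $F>0$ and $p_*<0$.

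Next we show that $\limsup_{\Gamma\to0}p_*(x)<0$ for each $x\in(0,y]$. Suppose instead that $p_*(x)\to0$ along a sequence, and let $\varrho$ be the leading eigenstate of $\mathcal L_{x,p_*}$. Equation (9) and $h=0$ give

$$
\langle N_e\rangle_\varrho\to\frac{x}{2m\lambda}<\frac k2 .\tag{21}
$$

The eigenvalue equation reads $-i[H_x,\varrho]+2\Gamma\sum_i\mathcal D[\sigma_i^-]\varrho=o(\Gamma)$. Every limit point $\varrho_\infty$ therefore satisfies

$$
[H_x,\varrho_\infty]=0,\qquad\Pi\sum_i\mathcal D[\sigma_i^-]\varrho_\infty=0,
$$

where $\Pi$ removes the matrix elements between different eigenspaces of $H_x$. So $\varrho_\infty$ is stationary for the secular generator, whose jump operators are the Bohr-frequency components of the $\sigma_i^-$. By (i), this state is unique. The states $\varrho_x$ obey the same limiting equations and hence converge to $\varrho_\infty$. They have $\langle N_e\rangle=\bar\ell/2$, whose limit is at least $k/2$. This contradicts Eq. (21).

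Fatou's lemma now gives a constant $A>0$ with $\int_{y/2}^yp_*\,dx\le-A$ for all small $\Gamma$. The upper bound in Eq. (10) is uniform as $\Gamma\to0$. We can thus fix $x_0<y/2$ with $\int_0^{x_0}\max(p_*,0)\,dx<A$. For small $\Gamma$ it follows that $V(y)<V(x)$ for every $x<y$.

All global minima of $V$ therefore lie in $[y,m\lambda k_+]$. Result 1(b) gives the bounds on the mean. The bounds on $g^{(2)}(0)$ follow from $\langle x\rangle^2\le\langle x^2\rangle\le m\lambda k_+\langle x\rangle$ in any limit distribution. ∎

### C. Multiphonon resonances and thresholds

For $m=1$, expanding Eq. (16) at small $x$ shows that the vacuum is linearly unstable exactly when

$$
2N\lambda\Omega^2>(\delta+U)^2+\Gamma^2 .
$$

For $m\ge2$ the gain starts as $x^m$, so the vacuum is always a local minimum of $V$. At weak pumping, every resonance except $(m,k)=(1,1)$ therefore coexists with a stable vacuum. Result 3 shows that the lasing branch carries the stationary weight when $\Gamma$ is small.

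The parameters of Fig. 2 in Ref. [6] give $\varepsilon\approx0.033$, $\Gamma/U\approx0.03$, $\lambda\approx0.33$ and $\Gamma/2\kappa=10$. Here $x_1\approx3.67$ for $m=1$ and $x_1\approx6.59$ for $m=2$, so $m\lambda N<x_1$ in all cases shown there. For $(m,k)=(1,1),(1,2),(2,1),(2,2)$ with $k=N$, Eq. (20) gives the ratios $1:2:2:4$ reported in that work.

## IV. Non-identical emitters

Result 1 holds for arbitrary $\delta_i$, $c_i$ and $\Omega_i$. It reduces the laser to the emitter problem (5), with no phonon Hilbert space. Equation (17) gives the gain in closed form in two further cases.

If only the pump strengths differ, Eq. (16) holds with $\binom N\ell(2v^2)^\ell$ replaced by the elementary symmetric polynomial of degree $\ell$ in the $2v_i^2$. This case is contained in the solution of Ref. [11]. The resonant denominators do not change.

For two emitters with different couplings and a common zero-phonon line, $\delta_i+Uc_i^2=\delta_0$, the weights are $q_0=1$ and

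$$
q_1=\frac{2(v_1^2+v_2^2)}{\delta_0^2+\Gamma^2},\qquad
q_2=\frac{4v_1^2v_2^2}{(\delta_0^2+\Gamma^2)\,[(\delta_0+Uc_1c_2)^2+\Gamma^2]} .
$$

We have no closed form in the general case. By Eq. (4), however, exciting a set $T$ of undriven emitters and creating $m|T|$ phonons conserves energy exactly when

$$
\sum_{i\in T}\Delta_i=m|T|\,\omega-\frac1\omega\Big(\sum_{i\in T}g_i\Big)^2 .\tag{22}
$$

For $|T|=2$ this contains both resonance formulas that Ref. [6] estimated from numerical spectra of unequal dots.

## V. Quantum yield

**Result 4.** *For identical emitters and any $\delta$, let $d=\min_{1\le j\le N}|\delta+jU|$. Every limit point as $\varepsilon\to0$ obeys*

$$
\frac{2\kappa}{m\Gamma}\langle b^\dagger b\rangle\le\min\left\{\frac{N\Omega^2}{d^2+\Gamma^2+\Omega^2},\ \ \ln\Big(1+\frac{U^2}{4\Gamma^2}\Big)+10\Big(\frac{N\Omega^2}{U^2}\Big)^{1/3}\right\}.\tag{23}
$$

No condition involving $x_1$ is needed. By Result 1(a), it suffices to bound $\bar\ell(x)$ uniformly in $x$. The first bound follows on summing

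$$
(\ell+1)q_{\ell+1}\le(N-\ell)\frac{\Omega^2}{d^2+\Gamma^2}\,q_\ell
$$

over $\ell$.

For the second bound, note that the $r$-th smallest of the numbers $|\delta+jU|$ is at least $(r-1)U/2$. With $z=4N\Omega^2/U^2$, this gives

$$
q_\ell\le\frac{U^2}{4\Gamma^2}\,\frac{\ell^2z^\ell}{(\ell!)^3}\qquad(\ell\ge1).
$$

We use Jensen's inequality together with $\sum_\ell q_\ell\ge1$, $\ell^2\le e^\ell$ and $\sum_\ell t^{3\ell}/(\ell!)^3\le e^{3t}$. They yield

$$
e^{\bar\ell}\le\sum_\ell e^\ell q_\ell\le\Big(1+\frac{U^2}{4\Gamma^2}\Big)\exp\big[3(e^2z)^{1/3}\big].
$$

Since $3(4e^2)^{1/3}<10$, Eq. (23) follows. ∎

The first bound shows that at weak pumping the output is small between the resonances (18). It also limits the phonance witness of Ref. [6]. Taking $N$ independent saturated one-phonon lasers as the reference, we have

$$
R=\frac{\langle b^\dagger b\rangle}{N\Gamma/2\kappa}-1\le m-1 .
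$$

Under the conditions of Eq. (20), resonance $(m,k)$ has $R\simeq mk/N-1$. The resonance $k=N$ thus approaches the optimum on its sideband, and $R>0$ requires $m\ge2$.

The second bound shows that the linear growth found for small ensembles [5,6] cannot continue at fixed $\Omega$, $U$ and $\Gamma$. On a given sideband, the stationary output grows at most as $N^{1/3}$, even if the detuning is optimized for each $N$. The cause is the interaction $U$, which spreads the resonant denominators over a range $NU$. An output proportional to $N$ requires either $\Omega/U$ at least of order $N$, or $\Gamma/U$ exponentially small in $N$. These statements concern the stationary state, with $\varepsilon\to0$ taken at each $N$. They do not exclude long-lived transients.

## VI. Conclusion

We derived the stationary phonon distribution of the many-emitter phonon laser from its full master equation, for any number of emitters and any sideband order. For identical emitters, the gain is explicit and the collective resonances have heights $mk\,\Gamma/2\kappa$ in the regime of Result 3. The $N$-emitter resonance is optimal on each sideband, but the interaction that creates it also limits the growth of the output with $N$.

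The results are limit statements for $g/\omega\to0$, without error bounds at finite coupling. They do not cover pump strengths comparable to $\omega$, pure dephasing or a thermal phonon bath. If the gain equation has solutions beyond the first zero of the sideband coupling, Results 1(a), 2 and 4 still hold, but the selection among the branches remains open.
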